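\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Singular Self-Similar Measures with Almost Optimal Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Garsia showed that an equally weighted self-similar measure on $N$ maps has a bounded density if the points of its $n$th approximation are at least $cN^{-n}$ apart. We show that separation $N^{-(1+\e)n}$ does not even imply absolute continuity, however large the similarity dimension. Thus the conjecture that supercritical self-similar measures are absolutely continuous remains false under very strong forms of exponential separation. We also give an explicit singular projection in a badly approximable direction, examples built from Pisot Bernoulli convolutions, and a converse which identifies the relevant measure of separation.
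\end{abstract}

\section{Introduction}

Fix a real number $\beta>1$ and a finite alphabet $\A\subset\R$ with $N\geq2$ letters. The sums $\sum_{i=1}^na_i\beta^{n-i}$ with $a_i\in\A$ make up the spectrum of $\beta$. Their spacing is closely tied to the regularity of the self-similar measure
\[
\nu=\text{the law of }\sum_{i=1}^\infty a_i\beta^{-i},
\]
where the $a_i$ are chosen independently according to a probability vector $p$ on $\A$. Let $\nu_n$ be the law of the first $n$ terms, and let $\Delta_n$ be the least distance between two distinct numbers of the form $\sum_{i=1}^na_i\beta^{-i}$. We say that there are no exact overlaps if different words of the same length always give different sums. The Garsia entropy and the splitting rate are
\[
H=\lim_{n\to\infty}\frac1nH(\nu_n),\qquad S=\limsup_{n\to\infty}\frac1n\log\frac1{\Delta_n},
\]
where $H(\nu_n)$ is Shannon entropy. One always has $H\leq S$.

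Suppose for a moment that $p$ is uniform and that there are no exact overlaps. The pigeonhole principle gives $\Delta_n=O(N^{-n})$, and Garsia \cite{Garsia} observed that the matching lower bound $\Delta_n\geq cN^{-n}$ forces $\nu$ to have a bounded density. For questions of dimension far less is needed. If $N>\beta$ and $S<\infty$, then $\nu$ has dimension one by Hochman \cite{Hochman}, and all of its $L^q$ dimensions, $q>1$, equal one by Shmerkin \cite{Shmerkin}.

It has long been hoped that absolute continuity behaves in the same way, so that it follows from $H>\log\beta$ once some degeneracy has been excluded; see \cite[Conjecture 3.1]{HochmanICM}, \cite{ShmerkinSurvey} and \cite[Conjecture 1.3]{KK}. Simon and V\'ag\'o \cite{SimonVago}, following an idea of Nazarov, Peres and Shmerkin \cite{NPS}, showed that excluding exact overlaps is not enough. Their parameters come from a Baire category argument, which gives no lower bound on $\Delta_n$ valid for all $n$. The natural repair is to assume that $S<\infty$, and there is a good deal of evidence for the repaired statement. Varj\'u \cite{VarjuAC}, Kittle \cite{Kittle}, and Kittle and Kogler \cite{KK} proved absolute continuity under quantitative conditions relating $H$, $S$ and $\beta$. The condition in \cite{KK} has the form
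\begin{equation}\label{KKcondition}
\frac H{\log\beta}>C\left(\max\left\{1,\log\frac SH\right\}\right)^2,
\end{equation}
where $C$ depends on further data of the system. Very recently $H>\log\beta$ was shown to be sufficient for Bernoulli convolutions with algebraic parameter, as we recall in Section \ref{Links}.

We show that the repaired statement is false, even when the entropy is arbitrarily large and the separation is almost the best possible. Our main theorem is the following.

\begin{theorem}\label{Thm1}
For every integer $K\geq1$ and every $\e>0$ there are an integer base $\beta=b$ and an alphabet $\A$ with $N\geq b^K$ letters such that
\begin{enumerate}
\item there are no exact overlaps, and $\Delta_n\geq N^{-(1+\e)n}$ for all large $n$;
\item for every probability vector $p$ on $\A$, both $\nu$ and its $K$-fold convolution power are singular.
\end{enumerate}
\end{theorem}

So the exponent in Garsia's criterion cannot be relaxed. For uniform $p$ we have $H/\log\beta\geq K$ and $S/H\leq1+\e$. Hence the constant in \eqref{KKcondition} cannot be made absolute, and no condition which only asks for $H/\log\beta$ to be large and $S/H$ to be close to one implies absolute continuity.

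Our second theorem gives explicit examples. We write $t\cdot\mu$ for the image of a measure $\mu$ under $x\mapsto tx$.

\begin{theorem}\label{Thm2}
Let $b\geq10$ be an integer, let $m=\lfloor2b/5\rfloor$, and let $\mu$ be the self-similar measure with base $b$ and equally likely digits $0,\ldots,m-1$. Put
\[
t=\sum_{j=0}^\infty b^{-2^j}.
\]
Then $\nu=\mu*(t\cdot\mu)$ is singular. It is a self-similar measure with $m^2>b$ equally likely letters and no exact overlaps, and $\Delta_n\geq cb^{-2n}$ for all $n$, for some $c>0$.
\end{theorem}

For instance, take two independent random decimals with digits in $\{0,1,2,3\}$, multiply one by $t=0.1101000100000001\ldots$, and add them. The result has a singular law. The number $t$ is badly approximable. Thus a planar self-similar measure with strong separation, and with dimension as close to two as we like, can have a singular projection in a badly approximable direction.

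If we ask only that $S$ be finite, then a large base is not needed. Let $\nu_\beta$ denote the Bernoulli convolution, for which $\A=\{0,1\}$ and $p$ is uniform, and let $H(\beta)$ be its Garsia entropy. We count the integers greater than one as Pisot numbers.

\begin{theorem}\label{Thm3}
Let $\beta\neq2$ be a Pisot number. For every sufficiently large integer $L$ and every $d\geq1$, the numbers
\[
t_l=\sum_{j\geq1,\ j\equiv l\ (\mathrm{mod}\ d)}\beta^{-L^j},\qquad 1\leq l\leq d,
\]
make $\nu_\beta*(t_1\cdot\nu_\beta)*\cdots*(t_d\cdot\nu_\beta)$ singular. This self-similar measure has $H=(d+1)H(\beta)$ and $S\leq5L^d\log\beta$.
\end{theorem}

For Pisot $\beta\in(1,2)$ one has $H(\beta)>0.8\log\beta$ \cite{HareSidorov}, so that $H>\log\beta$ already for $d=1$. Letting $d$ grow shows that, even for a fixed base, singular measures occur with $H/\log\beta$ of order $\log(S/H)$ or larger.

Finally we prove a converse. It says that separation does give absolute continuity when the difference $S-H$, rather than the ratio $S/H-1$, is small.

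\begin{theorem}\label{Thm4}
There is an absolute constant $c>0$ with the following property. If $\beta\geq2$ and $S=s\log\beta$ with $1<s<\infty$, and if
\[
S-H<c\,\frac{(s-1)^5}{s^4},
\]
then $\nu$ is absolutely continuous.
\end{theorem}

This is a variant of Kittle's criterion \cite{Kittle} in which the bound does not depend on $\beta$, and its proof follows the method of \cite{VarjuAC,Kittle}. In Theorem \ref{Thm2} with $5\mid b$ we have $S-H\leq2\log(5/2)<1.84$, while $s\to2$ as $b\to\infty$. So for $s$ near two, Theorem \ref{Thm4} is sharp apart from the value of an absolute constant.

The examples all work in the same way. If the letters have only $O(\log n)$ nonzero digits among their first $n$, and each of these digits has a small effect, then $|\widehat\nu(\beta^n)|$ decays no faster than a small power of $n$. Such coefficients are not square summable, and this makes $\nu$ singular. The last step adapts the classical second moment proof that Riesz products are singular \cite{BrownMoran,Peyriere}. Lacunary translations have also been used to produce slow Fourier decay, see \cite{BakerBanaji}. The new point is that numbers with so few digits can be essentially as badly approximable as typical numbers.

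Section \ref{Links} relates these results to Bernoulli convolutions. In Section \ref{First} we prove the test for singularity and Theorem \ref{Thm2}. Theorems \ref{Thm1} and \ref{Thm3} are proved in Section \ref{General}, and Theorem \ref{Thm4} in the appendix.

\section{Links to the Absolute Continuity of Bernoulli Convolutions}\label{Links}

Erd\H os \cite{Erdos} proved that $\nu_\beta$ is singular when $\beta\in(1,2)$ is a Pisot number. Singular non-Pisot parameters, including the quartic Salem numbers in $(1,2)$, were found in \cite{OpenAI}. For algebraic $\beta\in(1,2)$ which are not Salem numbers, Cheng, Fang, Ma and Zhang \cite{CFMZrational,CFMZalgebraic} proved that $\nu_\beta$ is absolutely continuous if and only if $H(\beta)>\log\beta$. Section 1.4 of \cite{CFMZalgebraic} describes the related work of Kittle and Kogler, of Cohen and of Hokanson. It also records a theorem of Jiang and Xi, by which the measure $\mu*(t\cdot\mu)$ of Theorem \ref{Thm2} has an $L^2$ density whenever $t$ is replaced by an algebraic irrational.

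In the dimension theory, the hypothesis that the parameters are algebraic is typically used only to ensure that $S<\infty$. The proof of absolute continuity in \cite{CFMZrational} uses more. It applies the Subspace Theorem to show that the number of times at which rounding breaks a geometric progression of length $n$ grows faster than any multiple of $\log n$. Our results show that an input of this kind cannot be replaced by separation. This bears on transcendental $\beta\in(1,2)$, for which $\nu_\beta$ has dimension one by Varj\'u \cite{VarjuT}, but for which absolute continuity is open in general. Even when $S<\infty$ is known, a proof must use some feature of $\nu_\beta$ which the measures of Theorem \ref{Thm3} do not share.

Batsis and Kempton \cite{BK,BK2} approach absolute continuity through the law $\mu_n$ of the difference $\sum_{i=1}^n(a_i-a_i')\beta^{n-i}$ of two independent random points of the spectrum. Let $I$ be a sufficiently large interval centred at zero. Then $\beta^n\mu_n(I)$ is comparable to the squared $L^2$ norm of $\nu$ at scale $\beta^{-n}$, so $\nu$ has an $L^2$ density when this sequence is bounded. Their plan is to obtain boundedness from rapid equidistribution of $\mu_n$ on $I$. For the measures of Theorem \ref{Thm2}, Shmerkin's theorem gives $\beta^n\mu_n(I)=e^{o(n)}$, while singularity shows that the sequence is unbounded. So the speed of equidistribution is a real issue in this approach, and separation does not supply it.

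We stress that all of our singular examples have transcendental letters. They do not decide the absolute continuity of $\nu_\beta$ itself for any new $\beta$.

\section{A First Example: The Kempner Number}\label{First}

Write $e(x)=e^{2\pi ix}$ and $\widehat\nu(\xi)=\int e(\xi x)\,d\nu(x)$, and let $\|x\|$ be the distance from $x$ to $\Z$. Independence of the letters gives
\begin{equation}\label{product}
\widehat\nu(\beta^n)=\prod_{s<n}\ \sum_{a\in\A}p_a\,e(a\beta^s).
\end{equation}
Here and in Section \ref{General}, sums and products over $s<n$ run through all integers less than $n$, including the negative ones.

\subsection{A test for singularity}

For a self-similar measure $\nu$ with base $\beta$ and alphabet $\A$, put
\[
w(s)=\max_{a,a'\in\A}\|(a-a')\beta^s\|,\qquad
W_T=\sum_{s<T}w(s),\qquad
M_T=\sum_{n=1}^T|\widehat\nu(\beta^n)|^2.
\]
The sum $W_T$ is finite because $w(s)=O(\beta^s)$.

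\begin{lemma}\label{test}
If $\displaystyle\limsup_{T\to\infty}\frac{M_T}{(1+W_T)^2}=\infty$, then $\nu$ is singular.
\end{lemma}

\begin{proof}
Let $z_n=\overline{\widehat\nu(\beta^n)}$ and
\[
F_T(x)=\sum_{n=1}^Tz_n\,e(\beta^nx).
\]
We show that $F_T$ is large on most of the mass of $\nu$ and small on most of the line.

Let $X=\sum_ia_i\beta^{-i}$, so that $\mathbb EF_T(X)=M_T$. Changing the single letter $a_i$ changes $e(\beta^nX)$ by at most $2\pi w(n-i)$. Hence it changes $F_T(X)$ by at most
\[
\omega_i=2\pi\sum_{n=1}^T|z_n|\,w(n-i).
\]
Reveal the letters one at a time. By independence, the $i$th difference of the resulting martingale has modulus at most $\omega_i$. Only values $w(s)$ with $s<T$ occur, so Young's inequality gives
\[
\mathbb E|F_T(X)-M_T|^2\leq\sum_{i\geq1}\omega_i^2\leq4\pi^2W_T^2M_T.
\]
Let $J$ be a bounded interval containing the support of $\nu$, and let $E_T=\{x\in J:|F_T(x)|\geq M_T/2\}$. By Chebyshev's inequality,
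\begin{equation}\label{nubound}
\nu(J\setminus E_T)\leq16\pi^2W_T^2/M_T.
\end{equation}

For $n\neq n'$, the integral of $e((\beta^n-\beta^{n'})x)$ over $J$ has modulus at most $|\beta^n-\beta^{n'}|^{-1}$. The sum of these bounds over $n'$ is bounded uniformly in $n$. Therefore $\int_J|F_T|^2\,dx\leq CM_T$, with $C$ independent of $T$, and
\begin{equation}\label{lebbound}
\operatorname{Leb}(E_T)\leq4C/M_T.
\end{equation}
Choose a sequence $T_k$ along which the right-hand sides of \eqref{nubound} and \eqref{lebbound} are summable. By the Borel--Cantelli lemma, $\liminf_kE_{T_k}$ has full $\nu$-measure and zero Lebesgue measure.
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}

The measure $\nu$ has alphabet $\{u+tv:u,v\in\{0,\ldots,m-1\}\}$. Since $m\geq(2b-4)/5$ and $b\geq10$, we have $m^2>b$.

Shallit \cite{Shallit} proved that, for every integer $b\geq3$, the number $t=\sum_{j\geq0}b^{-2^j}$ is irrational and has bounded partial quotients. So there is $c\in(0,1)$ with $\|qt\|\geq c/|q|$ for all nonzero integers $q$. The sums given by two different words of length $n$ differ by $b^{-n}(q_0+q_1t)$, where $q_0,q_1$ are integers and $|q_1|<b^n$. Uniqueness of finite base $b$ expansions shows that $(q_0,q_1)\neq(0,0)$. Hence there are no exact overlaps and $\Delta_n\geq cb^{-2n}$.

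Next we bound the Fourier transform from below. Write $\sinc y=(\sin y)/y$. The function $\Phi(x)=|m^{-1}\sum_{v=0}^{m-1}e(vx)|$ has period one, and
\[
\Phi(x)=\frac{\sin\pi mx}{m\sin\pi x}\geq\sinc(\pi mx)\qquad(0<x\leq1/m).
\]
For $1\leq\lambda\leq2$ define
\[
\rho(\lambda)=\prod_{i\geq1}\sinc(\pi m\lambda b^{-i}).
\]
This function is positive and continuous. Using $m/b\leq2/5$, $b\geq10$ and $\sinc y\geq1-y^2/6$, we find that
\[
\rho(1)\geq\sinc\left(\frac{2\pi}5\right)\left(1-\frac{(2\pi/5)^2}{6\cdot99}\right)>0.756\times0.997>\frac34.
\]
By \eqref{product}, $|\widehat\mu(b^n)|\geq\rho(1)$ for every $n$.

Put $\lambda_j=b^{2^j}\sum_{i\geq j}b^{-2^i}$, so that $\lambda_j\in[1,2]$ and $\lambda_j\to1$. If $j\geq0$ is the least index with $2^j>s$, then
\begin{equation}\label{fraction}
tb^s\equiv\lambda_j\,b^{s-2^j}\pmod1.
\end{equation}
The factors $\Phi(tb^s)$ belonging to one value of $j$ therefore have product at least $\rho(\lambda_j)$. Since $\rho(\lambda_j)>3/4$ for all large $j$, there is $c'>0$ such that
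\[
|\widehat\nu(b^n)|=|\widehat\mu(b^n)|\prod_{s<n}\Phi(tb^s)\geq\rho(1)\prod_{j=0}^k\rho(\lambda_j)\geq c'\left(\frac34\right)^k
\]
whenever $n\leq2^k$. It follows that $M_{2^k}\geq(c')^2(9/8)^k$.

On the other hand $w(s)\leq m(\|b^s\|+\|tb^s\|)$, and summing the geometric progressions in \eqref{fraction} gives $W_{2^k}=O(k)$. Lemma \ref{test} shows that $\nu$ is singular.\qed

\section{Singular Measures of Arbitrarily Large Entropy}\label{General}

To raise the similarity dimension we need several numbers $t_1,\ldots,t_d$ in place of $t$. They should have $O(\log n)$ nonzero digits among their first $n$, and the linear form $q_1t_1+\cdots+q_dt_d$ should stay almost as far from the integers as Dirichlet's theorem allows.

In subsection \ref{sub1} we choose the digits, independently of the base, so that a family of block Hankel matrices has full rank. In subsection \ref{sub2} we turn this into a Diophantine inequality in every large base. Theorem \ref{Thm1} follows in subsection \ref{sub3}, and subsection \ref{sub4} treats Pisot bases.

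\subsection{Sparse sequences with Hankel matrices of full rank}\label{sub1}

Fix integers $d\geq1$ and $G\geq2$, and put $R=(d+1)G+2$. Choose an integer $U\geq G$ so large that
\begin{equation}\label{Uchoice}
(1+1/U)^d(dG+1)\leq dG+2.
\end{equation}
Let
\[
\mathcal P=\{uR^k:u,k\in\Z,\ U\leq u<RU,\ k\geq0\}.
\]
Each element of $\mathcal P$ has exactly one such representation. Consecutive elements have ratio at most $1+1/U$, so $\mathcal P$ meets $[x,(1+1/U)x]$ for every real $x\geq U$.

Given integers $\gamma_{l,u}$ for $1\leq l\leq d$ and $U\leq u<RU$, define sequences $c_l:\Z\to\Z$ by
\[
c_l(uR^k)=\gamma_{l,u},\qquad c_l(j)=0\quad\text{for }j\notin\mathcal P.
\]
For $h\in\mathcal P$, let $A_h$ be the linear map which sends a vector $(x_{l,i})$, indexed by $1\leq l\leq d$ and $0\leq i<Gh$, to the vector with entries
\begin{equation}\label{hankel}
y_s=\sum_{l=1}^d\sum_{i=0}^{Gh-1}c_l(s+i)\,x_{l,i},\qquad h<s\leq(dG+2)h.
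\end{equation}
All of the indices $s+i$ which occur here lie in $(h,Rh)$. When $G$ is large the matrix of $A_h$ is nearly square.

\begin{lemma}\label{rank}
The integers $\gamma_{l,u}$ can be chosen so that $A_h$ is injective for every $h\in\mathcal P$.
\end{lemma}

\begin{proof}
We first reduce to finitely many values of $h$. Let $h=uR^k$ with $U\leq u<RU$. Every element of $\mathcal P$ which exceeds $h$ is a multiple of $R^k$, and $c_l(jR^k)=c_l(j)$ for $j\geq U$. So, for $0\leq r<R^k$ and $u<s\leq(dG+2)u$,
\[
y_{sR^k-r}=\sum_{l=1}^d\sum_{i=0}^{Gu-1}c_l(s+i)\,x_{l,\,iR^k+r}.
\]
Thus $A_h$ is a direct sum of $R^k$ copies of $A_u$, and it is enough to treat $U\leq u<RU$.

For each such $u$, the determinant of $A_u^{\mathsf T}A_u$ is a polynomial in the variables $\gamma$. We claim that it is not the zero polynomial. Put $j_0=u$, and for $1\leq l\leq d$ let $j_l$ be the least element of $\mathcal P$ with $j_l\geq j_{l-1}+Gu$. By \eqref{Uchoice},
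\[
j_d\leq(1+1/U)^d(dG+1)u\leq(dG+2)u.
\]
Write $j_l=u_lR^{k_l}$ with $U\leq u_l<RU$. Set $\gamma_{l,u_l}=1$ for each $l$, and set all other variables equal to zero. Then $j_l$ is the only point of $(u,Ru)$ at which $c_l$ is nonzero. The $j_l$ are at least $Gu$ apart, so \eqref{hankel} gives
\[
y_{j_l-i}=x_{l,i}\qquad(1\leq l\leq d,\ 0\leq i<Gu).
\]
These rows lie in the required range, so $A_u$ is injective for this choice. This proves the claim.

The product of the finitely many determinants is a nonzero polynomial, and so is nonzero at some integer point.
\end{proof}

Fix such a choice from now on, and put $\Gamma=\sum_{l,u}|\gamma_{l,u}|\geq1$. An interval $[x,Rx)$ contains at most one term of each progression $(uR^k)_{k\geq0}$, so
\begin{equation}\label{sparse}
\sum_{l=1}^d\ \sum_{x\leq j<Rx}|c_l(j)|\leq\Gamma\qquad(x>0).
\end{equation}
Nothing chosen so far depends on a base.

\subsection{A lower bound for linear forms}\label{sub2}

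For an integer $b\geq3$ define
\[
t_l=\sum_{j\geq1}c_l(j)\,b^{-j},\qquad1\leq l\leq d,
\]
and write $q\cdot t=q_1t_1+\cdots+q_dt_d$ for $q\in\Z^d$. Without carries, Lemma \ref{rank} would say that $q$ can be read off from a block of digits of $q\cdot t$. The next lemma shows that carries leave an ambiguity which does not grow with $b$.

\begin{lemma}\label{count}
For $h\in\mathcal P$, there are at most $(2\Gamma+1)^{(dG+2)h}$ vectors $q\in\Z^d$ with
\[
\max_l|q_l|<b^{Gh}\qquad\text{and}\qquad\|q\cdot t\|\leq b^{-(dG+2)h-1}.
\]
\end{lemma}

\begin{proof}
Given such a vector, write $q_l=\sum_{i=0}^{Gh-1}x_{l,i}b^i$ with integers $|x_{l,i}|\leq b-1$. Define integers $y_s$ by the formula in \eqref{hankel}, now for every $s\in\Z$. Then $q\cdot t=\sum_sy_sb^{-s}$. For $s>h$ we have $[s,s+Gh)\subset[s,Rs)$, so $|y_s|\leq(b-1)\Gamma$ by \eqref{sparse}.

For $h\leq s\leq(dG+2)h$ put $r_s=\sum_{j\geq1}y_{s+j}b^{-j}$, and let $\kappa_s$ be the nearest integer to $r_s$. Then $|r_s|\leq\Gamma$, and so $|\kappa_s|\leq\Gamma$. Moreover $r_s\equiv b^s\,q\cdot t\pmod1$, which gives
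\[
|r_s-\kappa_s|\leq b^{s-(dG+2)h-1}.
\]
For $h<s\leq(dG+2)h$ we have $y_s=br_{s-1}-r_s$. The integer $y_s-b\kappa_{s-1}+\kappa_s$ therefore has modulus at most $2/b<1$, and so vanishes.

Thus the integers $\kappa_s$ determine $A_hx$. By Lemma \ref{rank} they determine $x$, and hence $q$. There are $(dG+1)h+1\leq(dG+2)h$ of them, and each takes at most $2\Gamma+1$ values.
\end{proof}

A single very good approximation would have too many good multiples. This gives the inequality we need. Put
\[
\omega=\frac{(dG+4)(G+1)}{G(G-1)},
\]
and note that $\omega\to d$ as $G\to\infty$.

\begin{proposition}\label{dioph}
Suppose that $b>(2\Gamma+1)^{dG+2}$. If $n\geq(G-1)U$, and $q\in\Z^d$ is nonzero with $\max_l|q_l|<b^n$, then
\[
\|q\cdot t\|>b^{-\omega n}.
\]
\end{proposition}

\begin{proof}
Since $U\geq G$, we can choose $h\in\mathcal P$ with
\[
\frac n{G-1}\leq h\leq\left(1+\frac1G\right)\frac n{G-1}.
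\]
Then $n+h\leq Gh$ and $(dG+4)h\leq\omega n$. Suppose that $\|q\cdot t\|\leq b^{-\omega n}$. For $1\leq j\leq b^h$, the vector $jq$ has entries of modulus less than $b^{Gh}$, and
\[
\|jq\cdot t\|\leq b^{h-\omega n}\leq b^{-(dG+3)h}\leq b^{-(dG+2)h-1}.
\]
These $b^h$ vectors are distinct. Lemma \ref{count} gives $b^h\leq(2\Gamma+1)^{(dG+2)h}$, contrary to our assumption on $b$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}\label{sub3}

We choose the parameters in the following order. Let $d=K$, and take $G$ so large that $1+\omega<(1+\e)(d+1)$. Subsection \ref{sub1} then provides the sequences $c_l$ and the constant $\Gamma$. Put
\[
\eta=\frac1{16\pi K\Gamma},\qquad m=\lfloor\eta b\rfloor,\qquad N=m^{d+1}.
\]
As $b\to\infty$ we have $\log N/\log b\to d+1$. We can therefore fix an integer $b>(2\Gamma+1)^{dG+2}$ for which $N\geq b^K$ and $N^{1+\e}\geq b^{1+\omega}$. With $t_0=1$, the alphabet is
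\[
\A=\left\{\sum_{l=0}^dv_lt_l:\ v_0,\ldots,v_d\in\{0,\ldots,m-1\}\right\}.
\]

\medskip\noindent{\bf Separation.} Take two different words of length $n$ whose letters are vectors $(v_0,\ldots,v_d)$. The corresponding sums differ by $b^{-n}(q_0+q\cdot t)$, where $q_0\in\Z$, $q\in\Z^d$ and $\max_l|q_l|<b^n$. Since $m\leq b$, uniqueness of finite base $b$ expansions gives $(q_0,q)\neq0$. If $q=0$, the sums differ by at least $b^{-n}$. Otherwise Proposition \ref{dioph} applies. In both cases, for $n\geq(G-1)U$, they differ by at least
\[
b^{-(1+\omega)n}\geq N^{-(1+\e)n}.
\]
A coincidence between shorter words would extend to one between words of every greater length. So $\A$ has exactly $N$ letters, there are no exact overlaps, and the first assertion holds.

\medskip\noindent{\bf Singularity.} Let $D(0)=1$, let $D(j)=\sum_{l=1}^d|c_l(j)|$ for $j\geq1$, and put
\[
\tau(s)=m\sum_{j\geq0,\ j>s}D(j)\,b^{s-j}.
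\]
The terms $c_l(j)b^{s-j}$ with $j\leq s$ are integers, so $\|ab^s\|\leq\tau(s)$ for every $a\in\A$. We have $D(j)\leq\Gamma$ and $m/(b-1)\leq2\eta$, whence
\[
2\pi\tau(s)\leq4\pi\eta\Gamma\leq\tfrac14.
\]
By \eqref{sparse}, $\sum_{0\leq j\leq n}D(j)\leq1+\Gamma(1+\log_Rn)$. Summing first over $s$, we obtain for $n\geq1$
\begin{equation}\label{totalcost}
\sum_{s<n}\tau(s)\leq\frac m{b-1}\left(\sum_{0\leq j\leq n}D(j)+\sum_{j>n}D(j)b^{n-j}\right)\leq2\eta\Gamma(3+\log n).
\end{equation}

Let $p$ be any probability vector on $\A$. Since $\cos y\geq e^{-y}$ for $0\leq y\leq1$,
\[
\left|\sum_{a\in\A}p_a\,e(ab^s)\right|\geq\cos(2\pi\tau(s))\geq e^{-2\pi\tau(s)}.
\]
Together with \eqref{product} and \eqref{totalcost} this gives
\[
|\widehat\nu(b^n)|\geq|\widehat\nu(b^n)|^K\geq\exp\bigl(-4\pi K\eta\Gamma(3+\log n)\bigr)=e^{-3/4}n^{-1/4}.
\]
The $K$-fold convolution power of $\nu$ is self-similar, with base $b$ and alphabet $\A+\cdots+\A$. For both it and $\nu$ we have $M_T\geq e^{-3/2}T^{1/2}$ and $w(s)\leq2K\tau(s)$, so that $W_T=O(\log T)$. By Lemma \ref{test} both measures are singular.\qed

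\subsection{Pisot bases}\label{sub4}

We now prove Theorem \ref{Thm3}. Let $\nu$ be the convolution in its statement. With $t_0=1$, it has alphabet $\{\sum_{l=0}^dv_lt_l:v_l\in\{0,1\}\}$.

For $u\in\Z$ let $\epsilon(u)$ be the signed distance from $\beta^u$ to a nearest integer. Because $\beta$ is a Pisot number, $|\epsilon(u)|\leq C\theta^{|u|}$ for some $\theta<1$. No power $\beta^u$ lies in $\frac12+\Z$. Indeed, for $u\geq0$ it is an algebraic integer, while for $u<0$ we would need $\beta^{|u|}=2$, and the only Pisot number with this property is $2$. Hence, as in Erd\H os's argument,
\[
\rho=\prod_{u\in\Z}|\cos\pi\epsilon(u)|>0.
\]
Let $L\geq4$ be any integer so large that
\begin{equation}\label{Lchoice}
L>\rho^{-2}\qquad\text{and}\qquad\sum_{j\geq1}\ \sum_{|u|\geq L^j/4}|\epsilon(u)|\leq\frac\rho{2\pi}.
\end{equation}

\medskip\noindent{\bf Singularity.} Fix $l\in\{1,\ldots,d\}$ and let $\mathcal P_l=\{L^j:j\geq1,\ j\equiv l\pmod d\}$. For $s\in\Z$ let $P(s)$ be a nearest element of $\mathcal P_l$. Then
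\[
t_l\beta^s\equiv\epsilon(s-P(s))+\delta(s)\pmod1,\qquad\text{where}\quad\delta(s)=\sum_{P\in\mathcal P_l\setminus\{P(s)\}}\epsilon(s-P).
\]
Each $P$ in the last sum satisfies $|s-P|\geq|P-P(s)|/2\geq P/4$. So $\sum_s|\delta(s)|\leq\rho/(2\pi)$ by \eqref{Lchoice}. Every factor in the product defining $\rho$ is at least $\rho$, and therefore
\[
|\cos\pi t_l\beta^s|\geq|\cos\pi\epsilon(s-P(s))|\left(1-\frac{\pi|\delta(s)|}\rho\right).
\]
The product over all $s$ of the final brackets is at least $1/2$. For $s<n$, the point $P(s)$ is either less than $n$ or is the first element of $\mathcal P_l$ in $[n,\infty)$. The values of $s$ with a given $P(s)$ contribute cosines whose product is at least $\rho$. Thus
\[
|\widehat{\nu_\beta}(t_l\beta^n)|=\prod_{s<n}|\cos\pi t_l\beta^s|\geq\tfrac12\,\rho^{\,1+\#(\mathcal P_l\cap[0,n))}.
\]
Multiplying over $l$, and using $|\widehat{\nu_\beta}(\beta^n)|\geq\rho$, we get
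\[
|\widehat\nu(\beta^n)|\geq\rho\,(\rho/2)^d\rho^{\log_Ln}.
\]
As $L>\rho^{-2}$, the sum $M_T$ grows at least like a positive power of $T$. Also
\[
w(s)\leq|\epsilon(s)|+\sum_{j\geq1}|\epsilon(s-L^j)|,
\]
so $W_T=O(\log T)$. Lemma \ref{test} shows that $\nu$ is singular.

\medskip\noindent{\bf Separation.} Let $g$ be the degree of $\beta$. We use Garsia's separation lemma \cite{Garsia}: a nonzero value at $\beta$ of an integer polynomial with coefficients bounded by $B\geq1$ has modulus at least $cB^{1-g}$, where $c>0$ depends only on $\beta$. Indeed, the norm of such a number is a nonzero integer and its other conjugates are $O(B)$.

The difference of two sums of length $n$ is $\beta^{-n}\Lambda$, where
\[
\Lambda=x_0+\sum_{l=1}^dx_lt_l=x_0+\sum_{j\geq1}x_{l(j)}\beta^{-L^j}.
\]
Here $l(j)\in\{1,\ldots,d\}$ is congruent to $j$ modulo $d$, and each $x_l$ has the form $\sum_{i=0}^{n-1}c_i\beta^i$ with $c_i\in\{-1,0,1\}$. In particular $|x_l|\leq C\beta^n$. Suppose that the $x_l$ are not all zero.

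If $x_1=\cdots=x_d=0$ then $|\Lambda|\geq c$. Otherwise we can choose $j\geq1$ with $x_{l(j)}\neq0$ and $4n\leq L^j\leq4nL^d$. Consider the partial sum
\[
\Lambda'=x_0+\sum_{1\leq i<j}x_{l(i)}\beta^{-L^i}.
\]
The number $\beta^{L^{j-1}}\Lambda'$ is an integer polynomial in $\beta$ with coefficients bounded by $j$. If $\Lambda'\neq0$, then
\[
|\Lambda|\geq cj^{1-g}\beta^{-L^j/4}-C'\beta^{-3L^j/4}.
\]
If $\Lambda'=0$, the term of index $j$ dominates and
\[
|\Lambda|\geq c\beta^{-L^j}-C'\beta^{n-L^{j+1}}.
\]
In every case $|\Lambda|\geq\frac c2\beta^{-4nL^d}$ once $n$ is large. This gives $S\leq5L^d\log\beta$. It also shows that a sum of length $n$ determines the $d+1$ independent Bernoulli sums from which it is formed. Hence $H=(d+1)H(\beta)$.\qed

\section{Appendix}

Here we prove Theorem \ref{Thm4}. The idea is to find about $\log n$ disjoint blocks of letters, each of which is nearly smooth at scale $\beta^{-n}$, and to multiply their gains.

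\medskip\noindent{\bf Kernels.} For a function $f$ write $f_r(x)=r^{-1}f(x/r)$. Choose a Schwartz function $\chi$ whose Fourier transform equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\varphi=\chi-\chi_2$, so that $\widehat\varphi$ is supported in $1/2\leq|\xi|\leq2$. Choose a Schwartz function $\psi$ whose Fourier transform equals one on that set and is supported in $1/4\leq|\xi|\leq4$. Then $\varphi_r=\varphi_r*\psi_r$.

Let $u_r$ be the uniform probability density on $[0,r)$, and put $v_r=u_r-u_r(\cdot-r)$. If $r/16<r'\leq r/8$, then $\widehat{v_{r'}}$ does not vanish on the support of $\widehat{\psi_r}$. Their quotient is smooth and compactly supported, and after rescaling it depends smoothly on $r'/r\in[1/16,1/8]$. So there is an absolute constant $C_0$ such that, for every probability measure $\sigma$,
\begin{equation}\label{kernel}
\|\sigma*\psi_r\|_1\leq C_0\|\sigma*v_{r'}\|_1\qquad(r/16<r'\leq r/8).
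\end{equation}
We prove the theorem with $c=1/(1620\,C_0^2)$. Choose $S'>S$ such that $\delta=S'-H$ is still less than $c(s-1)^5/s^4$. Put
\[
Q=\left\lceil\frac{2s}{s-1}\right\rceil\leq\frac{3s}{s-1},\qquad\text{so that}\qquad\frac{20\,C_0^2\,\delta}{s-1}\leq Q^{-4}.
\]

\medskip\noindent{\bf One block.} Let $\mathcal H(f)=-\int f\log f$. Since $u_{2r}$ is the average of $u_r$ and $u_r(\cdot-r)$, Pinsker's inequality gives
\begin{equation}\label{pinsker}
\mathcal H(\nu_\ell*u_{2r})-\mathcal H(\nu_\ell*u_r)\geq\tfrac18\|\nu_\ell*v_r\|_1^2.
\end{equation}
Let $\ell$ be large, and let $2^{-P}$ be the largest power of two not exceeding $e^{-S'\ell}$. Then $2^{-P}\leq\Delta_\ell$, and $H(\nu_\ell)\geq\ell H$ by subadditivity. Hence
\[
\mathcal H(\nu_\ell*u_{2^{-P}})=H(\nu_\ell)-P\log2\geq-\delta\ell-\log2.
\]
Also $\mathcal H(\nu_\ell*u_1)=O(1)$, as the supports of the $\nu_\ell$ are uniformly bounded. Summing \eqref{pinsker} over dyadic scales gives
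\begin{equation}\label{energy}
\sum_{k=1}^P\|\nu_\ell*v_{2^{-k}}\|_1^2\leq8\delta\ell+O(1).
\end{equation}

Fix $r_0\in(\beta^{-1},1]$. For each integer $j\in[(s+1)\ell/2,\,s\ell]$, the interval $(r_0\beta^{-j}/16,\,r_0\beta^{-j}/8]$ contains one power of two. These powers are distinct because $\beta\geq2$. They all occur in \eqref{energy} when $\ell$ is large, because $\beta^{s}=e^S<e^{S'}$. There are at least $(s-1)\ell/2-1$ values of $j$. By \eqref{kernel} and \eqref{energy}, there is $\ell_0$, independent of $r_0$, such that for every $\ell\geq\ell_0$ one of these $j$ satisfies
\begin{equation}\label{oneblock}
\|\nu_\ell*\psi_{r_0\beta^{-j}}\|_1\leq\left(\frac{20\,C_0^2\,\delta}{s-1}\right)^{1/2}\leq Q^{-2}.
\end{equation}

\medskip\noindent{\bf Many blocks.} Write a small scale as $r=r_0\beta^{-n}$ with $r_0\in(\beta^{-1},1]$. For each $\ell=Q^k$ with $\ell_0\leq\ell\leq n/s$, choose $j$ as in \eqref{oneblock}, and let $\sigma_k$ be the law of
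\[
\sum_{n-j<i\leq n-j+\ell}a_i\beta^{-i}.
\]
By scaling, $\|\sigma_k*\psi_r\|_1\leq Q^{-2}$. The indices $i$ in this block satisfy $(s-1)\ell/2\leq n-i<s\ell$. By the choice of $Q$, different values of $k$ give disjoint blocks. So $\nu$ is the convolution of the $\sigma_k$ with one further probability measure, and there are $\log_Qn-O(1)$ blocks. Using $\varphi_r=\varphi_r*\psi_r$ once for each block, we obtain
\[
\|\nu*\varphi_r\|_1\leq\|\varphi\|_1\prod_k\|\sigma_k*\psi_r\|_1=O(n^{-2}).
\]
It follows that $\sum_{k\geq1}\|\nu*\varphi_{2^{-k}}\|_1<\infty$. Since $\varphi_r=\chi_r-\chi_{2r}$, the functions $\nu*\chi_{2^{-k}}$ converge in $L^1$. They also converge weakly to $\nu$, and so $\nu$ is absolutely continuous.\qed

\section{Further Questions}

The examples suggest several questions, both for general alphabets and for Bernoulli convolutions.

\medskip\noindent{\bf Question 1:} Does the support of the measure in Theorem \ref{Thm2} contain an interval for every $b$? The coefficients which make the measure singular tend to zero, and need not create gaps.

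\medskip\noindent{\bf Question 2:} For a given $s>1$, what is the largest value of $S-H$ which guarantees absolute continuity in every base $\beta\geq2$? Theorems \ref{Thm2} and \ref{Thm4} determine it only up to a constant factor, and only for $s$ near two.

\medskip\noindent{\bf Question 3:} For a fixed base, is the correct power of the logarithm in \eqref{KKcondition} equal to one, as Theorem \ref{Thm3} allows?

\medskip\noindent{\bf Question 4:} Is there a transcendental $\beta\in(1,2)$ and a real $\xi\neq0$ with $\sum_{s=0}^n\|\xi\beta^s\|^2=O(\log n)$? This is what our mechanism would require if the base, rather than the alphabet, were the free parameter. A negative answer would also extend Pisot's theorem that square summability of $\|\xi\beta^s\|$ forces $\beta$ to be a Pisot number.

\end{document}
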